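\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\Abn}{\operatorname{Abn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Essential abnormal curves and traps]{Sard Property for essential abnormal curves and for traps of the endpoint map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sard conjecture of sub-Riemannian geometry predicted that the abnormal curves leaving a given point reach only a set of measure zero. It was disproved in 2026. We prove two versions of it that hold for every smooth bracket-generating system. The first concerns the $C^1$ curves that stay abnormal under all $C^1$-small perturbations with fixed endpoints, a class containing all rigid curves. In step $s$ their endpoints form a set of Hausdorff codimension at least $1/s$, and in dimension three a set of zero area. The second version is dual to the first and allows a drift: for almost every terminal objective, composition with the endpoint map creates no new local maxima. As a consequence, for every controllable finite-level quantum system, every final time and almost every target, the control landscape has no traps.
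\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a smooth manifold of dimension $n\ge2$. Let $\Delta\subseteq TM$ be a smooth bracket-generating subbundle, spanned by vector fields $X_1,\dots,X_m$. Fix $x\in M$. A control $u\in L^2([0,1],\R^m)$ determines the horizontal curve
\[
\dot\gamma_u=\sum_i u_iX_i(\gamma_u),\qquad \gamma_u(0)=x,
\]
and the \emph{endpoint map} is $\End(u)=\gamma_u(1)$. The control and its curve are \emph{abnormal} if $\dd\End_u$ is not onto. The codimension of the image of $\dd\End_u$ is their \emph{corank}. We write $\Abn(x)$ for the set of endpoints of abnormal curves. The basic examples are the polarized groups, where $M$ is a Lie group and the $X_i$ are left-invariant.

The Sard Problem asks whether $\Abn(x)$ has measure zero, see \cite[Sec.~10.2]{Mo} and \cite[Problem III]{Ag14}. Le Donne, Montgomery, Ottazzi, Pansu and Vittone \cite{LMOPV} answered it affirmatively for Carnot groups of step $2$ and for several other families of polarized groups. Later positive results \cite{BR,BFPR,BV,LLNPR} also restrict the dimension, the rank, the step or the algebraic structure. Some restriction is necessary. Lerario, Rizzi and Tiberio \cite{LRT} have constructed a smooth distribution with $\Abn(x)=M$, and Wang and Zelenko \cite{WZ} an equiregular one.

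It is therefore natural to go back to the reasons for wanting a Sard theorem. If $y\notin\Abn(x)$, the horizontal curves from $x$ to $y$ form a manifold, none of them is isolated, and each can be deformed so as to move its endpoint in any direction. Abnormal curves can destroy all three properties. The extreme case is that of the \emph{rigid} curves of Bryant and Hsu \cite{BH}: immersed $C^1$ horizontal curves whose only $C^1$-close horizontal competitors with the same endpoints are their reparametrizations. We show that, with no hypothesis on $\Delta$, the last two properties hold for almost every $y$, and the first holds on a dense set of curves.

\begin{definition}
A continuous control $u$ is an \emph{essential abnormal} if there is $\varepsilon>0$ such that every continuous control $w$ with $\|w-u\|_\infty<\varepsilon$ and $\End(w)=\End(u)$ is abnormal. We denote by $\Abn^{ess}(x)$ the set of endpoints of essential abnormals.
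\end{definition}

\begin{theorem}\label{thm:A}
For every smooth bracket-generating $\Delta$ and every $x\in M$:
\begin{enumerate}
\item The set $\Abn^{ess}(x)$ is meagre and has measure zero. If $\Delta$ has step at most $s$, then $\Abn^{ess}(x)$ has Hausdorff dimension at most $n-1/s$.
\item The endpoints of the essential abnormals of corank one form an $\mathcal H^{n-1}$-null set.
\end{enumerate}
\end{theorem}

Hausdorff measures refer to any Riemannian metric on $M$.

\begin{corollary}\label{cor:A}
Almost every $y\in M$ has the following properties.
\begin{enumerate}
\item Among the continuous controls with endpoint $y$, the non-abnormal ones are dense for the uniform norm.
\item The map $\End:C^0([0,1],\R^m)\to M$ is open at every point of the fibre over $y$.
\item No rigid curve joins $x$ to $y$.
\end{enumerate}
If $\Delta$ has corank one, or if $n=3$, the exceptional set is $\mathcal H^{n-1}$-null.
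\end{corollary}

This applies to all Carnot groups, and also to the examples of \cite{LRT,WZ}. To our knowledge, the endpoints of rigid curves were not known to have measure zero even in Carnot groups. In dimension three, the conjecture that $\mathcal H^2(\Abn(x))=0$ goes back to the work of Zelenko and Zhitomirskii on rigid paths. It is known for generic distributions \cite{ZZ}, for smooth Martinet surfaces \cite{BR} and for analytic distributions \cite{BFPR}. Corollary~\ref{cor:A} proves it for the rigid curves of every smooth distribution.

A second use of a Sard theorem is in optimization. One maximizes $\varphi\circ\End$ and hopes that abnormal controls do not produce spurious local maxima. Here we allow a drift and any final time $T>0$:
\begin{equation}\label{eq:system}
\dot\gamma=X_0(\gamma)+\sum_{i=1}^m u_iX_i(\gamma),\qquad\gamma(0)=x,\qquad \End(u)=\gamma(T).
\end{equation}
The fields are smooth, and now need not span a subbundle. Let $\mathfrak i$ be the ideal generated by $X_1,\dots,X_m$ in the Lie algebra generated by $X_0,\dots,X_m$. We assume that
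\begin{equation}\label{eq:rank}
\{Y(y):Y\in\mathfrak i\}=T_yM\qquad\text{for all }y\in M.
\end{equation}
For $X_0=0$ this is the bracket-generating condition. The controls range over any separable metrizable topological vector space $\mathcal U$ with
\[
C^\infty([0,T],\R^m)\subseteq\mathcal U\subseteq L^2([0,T],\R^m),
\]
where the second inclusion is continuous. For instance, $\mathcal U$ may be $L^2$, $H^k$, $C^k$ or $C^\infty$. A \emph{trap} for $\varphi$ is a local maximum $u\in\mathcal U$ of $\varphi\circ\End$ such that $\End(u)$ is not a local maximum of $\varphi$. A trap is necessarily abnormal.

\begin{theorem}\label{thm:B}
Assume \eqref{eq:rank}.
\begin{enumerate}
\item Let $M$ be a closed submanifold of $\R^N$ and let $\varphi\in C^\infty(M)$. For almost every $p\in\R^N$, the function $\varphi+\langle p,\cdot\rangle$ has no traps.
\item Let $M=G$ be a Lie group, let the $X_i$ be right-invariant, and let $J\in C^\infty(G)$. For almost every $g\in G$ the following holds. If $u\in\mathcal U$ is a local maximum of $J(g^{-1}\End(\cdot))$, then $g^{-1}\End(u)$ is a critical point of $J$ with negative semidefinite Hessian.
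\end{enumerate}
\end{theorem}

Inversion turns (2) into the corresponding statement for left-invariant fields. Exceptional objectives do occur. For the system $\dot y_1=u$, $\dot y_2=-y_1^2$, started at the origin, $u=0$ is a trap for $\varphi=y_2$.

Theorem~\ref{thm:B} answers a question that has been debated in quantum control since the work of Rabitz, Hsieh and Rosenthal \cite{RHR}. Consider the Schr\"odinger equation
\begin{equation}\label{eq:schr}
\dot U=-i\Big(H_0+\sum_j u_jH_j\Big)U,\qquad U(0)=I,
\end{equation}
with traceless Hermitian $N\times N$ matrices $H_j$. It is \emph{controllable} if the matrices $iH_j$ generate $\mathfrak{su}(N)$. The conjecture is that, typically, every local maximum of the usual objectives is a global one. The original argument assumes that there are no abnormal controls. Traps and second-order traps exist for special data \cite{PT,FS}. Absence of traps has been proved for two-level systems, see \cite{PI}. A general proof by transversality was proposed in \cite{RRW} and disputed in \cite{Zh}.

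\begin{corollary}\label{cor:B}
Let \eqref{eq:schr} be controllable, let $T>0$, and let $\rho$ and $O$ be Hermitian matrices. For almost every $W\in SU(N)$:
\begin{enumerate}
\item every local maximum in $\mathcal U$ of the gate fidelity $|\tr(W^*U(T))|^2$ has the value $N^2$;
\item at every local maximum in $\mathcal U$ of $\tr\big(U(T)\rho\,U(T)^*\,WOW^*\big)$, the matrix $U(T)$ maximizes this expression over all of $SU(N)$.
\end{enumerate}
\end{corollary}

If $T$ is too short for the optimal value to be reached, the corollary says that there is no local maximum at all. For the exceptional targets we show that traps become small as $T$ grows.

\begin{theorem}\label{thm:C}
Let $G$ be a compact connected Lie group, with right-invariant fields satisfying \eqref{eq:rank}. For every $K$ there are $C$ and $T_0$ with the following property. If $T\ge T_0$, $\|u\|_\infty\le K$ and $W\in G$, then $\End(u+v)=W$ for some smooth $v$ with $\|v\|_\infty\le C/T$.
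\end{theorem}

Theorem~\ref{thm:A}(1) is proved by a packing argument. Prolonging a curve by a short non-abnormal arc moves its endpoint by a diffeomorphism that does not depend on the curve. The iterates of this diffeomorphism move the essential endpoints to many disjoint positions. For Theorem~\ref{thm:A}(2) and Theorem~\ref{thm:B}, we place the exceptional data on the graph of a semiconvex function or of its differential. Alexandrov's theorem then allows us to take Lie brackets of the abnormal equations.

Several ideas have precedents. Reaching open sets by short non-abnormal arcs goes back to Krener \cite{Kr}, see also \cite{So}. A related cone property is used by Bellettini and Le Donne \cite{BL}. Taking brackets at density points is the classical way to bound characteristic sets \cite{De,Ba}. Touching a value function by smooth functions is the method by which Rifford and Tr\'elat \cite{RT} and Agrachev \cite{Ag09} showed that the endpoints of abnormal minimizers are nowhere dense; see also \cite{Ri}.

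Our results have two limits. They do not estimate the endpoints of \emph{all} abnormal curves, or of all abnormal minimizers, in a Carnot group. They also use the separability of the space of controls, so they say nothing about rigidity or traps for general measurable controls in the $L^\infty$ topology.

Section~\ref{sec:prelim} contains three preliminary lemmas. Theorem~\ref{thm:A} is proved in Section~\ref{sec:ess} and Theorem~\ref{thm:B} in Section~\ref{sec:traps}. Section~\ref{sec:appl} treats compact groups, and Section~\ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Differential of the endpoint map}
The endpoint map of \eqref{eq:system} is defined and smooth on an open subset of $L^2$. We always work inside this subset. Given $u$ and $\lambda\in T^*_{\gamma(T)}M$, let $\lambda(t)\in T^*_{\gamma(t)}M$ be the pull-back of $\lambda$ by the flow of the control $u$. For a vector field $Y$, put $h_Y(t)=\langle\lambda(t),Y(\gamma(t))\rangle$. Then
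\begin{align}
\langle\lambda,\dd\End_u(v)\rangle&=\sum_{i=1}^m\int_0^T v_i\,h_{X_i}\,\dd t,\label{eq:diff}\\
\dot h_Y&=h_{[X_0,Y]}+\sum_{i=1}^m u_i\,h_{[X_i,Y]}.\label{eq:adjoint}
\end{align}
See \cite{AS,Mo}, and \cite[Sec.~2.1]{LMOPV} for polarized groups.

Thus $\lambda$ annihilates the image of $\dd\End_u$ if and only if $h_{X_i}\equiv0$ for $i=1,\dots,m$. It follows that this image is already obtained from smooth variations, and that it contains the vectors $X_i(\gamma(T))$, $i\ge1$. It also follows that a curve containing a non-abnormal arc is not abnormal. For a distribution $\Delta$, abnormality depends only on the curve and not on its parametrization.

In the next two lemmas $X_0=0$ and $T=1$.

\begin{lemma}\label{lem:smooth}
Let $u_0$ be continuous, and let $w$ be a non-abnormal control with $\|w-u_0\|_\infty<\varepsilon$. Then there is a continuous non-abnormal control $w'$ with $\|w'-u_0\|_\infty<\varepsilon$ and $\End(w')=\End(w)$.
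\end{lemma}

\begin{proof}
Mollifying $w-u_0$ gives continuous controls $w_j\to w$ in $L^2$ with $\|w_j-u_0\|_\infty\le\|w-u_0\|_\infty$. Choose smooth $e_1,\dots,e_n$ whose images under $\dd\End_w$ form a basis. By the implicit function theorem there are $\xi^j\to0$ in $\R^n$ with $\End(w_j+\sum_i\xi^j_ie_i)=\End(w)$. For large $j$ these controls have the required properties.
\end{proof}

\subsection{Short non-abnormal arcs}
We write $\Phi_w(y)$ for the endpoint of the curve that starts at $y$ and has control $w$. Then $\Phi_{tw}$ is also the flow, for time $t$, of the control $w(\cdot/t)$.

\begin{lemma}\label{lem:arcs}
Let $\Delta$ have step at most $s$ at $y_0$. Let $c\in\R^m$ and $\delta>0$. There are a coordinate ball $O$ centred at $y_0$, a continuous control $v$ with $\|v-c\|_\infty<\delta$, and $\kappa,t_0>0$ such that, for $y\in O$ and $0<t<t_0$:
\begin{enumerate}
\item the curve from $y$ with control $tv$ is not abnormal;
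\item every point within distance $\kappa t^s$ of $\Phi_{tv}(y)$ is the endpoint of a non-abnormal curve from $y$ whose control is $tw$, with $\|w-c\|_\infty<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak f$ be the free nilpotent Lie algebra of rank $m$ and step $s$, with dilations $\delta_t$. Let $\theta(w)\in\mathfrak f$ be the logarithm of the endpoint of $w$ in the corresponding Carnot group. The map $\theta$ is polynomial.

By Chow's theorem, the images under $\theta$ of countably many finite-dimensional spaces of piecewise constant controls cover $\mathfrak f$. By the classical Sard theorem, $\theta$ is a submersion at some control, and hence at some continuous control $v_1$. By polynomiality it is a submersion at all but finitely many points of a line through $c$ and $v_1$. Choose such a point $v$ with $\|v-c\|_\infty<\delta$.

For $B\in\mathfrak f$, let $X_B$ be the vector field obtained by substituting $X_1,\dots,X_m$ for the generators. Choose brackets $B_1,\dots,B_n$, of lengths $\ell_j\le s$, such that the vectors $X_{B_j}(y_0)$ form a basis. Since $\theta$ is a submersion at $v$, there is a smooth family $w(\xi)$ of continuous controls, defined for small $\xi\in\R^n$, with
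\[
w(0)=v,\qquad\|w(\xi)-c\|_\infty<\delta,\qquad\theta(w(\xi))=\theta(v)+\sum_j\xi_jB_j .
\]
The Chen--Strichartz formula \cite{St} gives, in coordinates,
\[
\Phi_{tw(\xi)}(y)=\exp\big(X_{\delta_t\theta(w(\xi))}\big)(y)+t^{s+1}R(t,\xi,y),
\]
with $R$ smooth. Substitute $\xi_j=t^{s-\ell_j}\eta_j$. The vector field in the exponential becomes $X_{\delta_t\theta(v)}+t^s\sum_j\eta_jX_{B_j}$, which is $O(t)$ in $C^1$. Hence
\[
t^{-s}\,\partial_{\eta_j}\Phi_{tw(\xi)}(y)=X_{B_j}(y)+O(t),
\]
uniformly for $\eta$ in a fixed small ball and $y$ near $y_0$. If $O$ and $t_0$ are small, this matrix is uniformly close to a fixed invertible one. So all these curves are non-abnormal, and the inverse function theorem gives (2).
\end{proof}

\subsection{Semiconvex functions}
A function is \emph{locally semiconvex} if it is locally the sum of a convex function and a smooth one. A finite supremum of functions with locally uniformly bounded $C^2$ norms is locally semiconvex.

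\begin{lemma}\label{lem:osc}
Let $V$ be locally semiconvex, or locally semiconcave, on an open set $\Omega\subseteq\R^N$. Let $S$ be any set of points of differentiability of $V$. For almost every $p_0\in S$ there is a polynomial $V_0$ of degree at most $2$, with $V-V_0=o(|p-p_0|^2)$, that has the following property. If $a$ is smooth on $\Omega\times\R\times\R^N$ and
\[
a(p,V(p),\nabla V(p))=0\qquad\text{for all }p\in S,
\]
then $p\mapsto a(p,V_0(p),\nabla V_0(p))$ vanishes at $p_0$ together with its differential.
\end{lemma}

\begin{proof}
By Alexandrov's theorem, in the form of \cite[Theorem 13.51]{RW}, at almost every $p_0$ there is a Taylor polynomial $V_0$ such that $\nabla V(p)-\nabla V_0(p)=o(|p-p_0|)$ along the points of differentiability. Therefore $a(p,V_0(p),\nabla V_0(p))=o(|p-p_0|)$ along $S$. Almost every point of $S$ is a point of outer density one for $S$, whether or not $S$ is measurable. At such a point, a smooth function that is $o(|p-p_0|)$ along $S$ has zero value and zero differential.
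\end{proof}

\section{Essential abnormal curves}\label{sec:ess}

In this section $X_0=0$ and $T=1$.

\subsection{A countable decomposition}
For a continuous control $u_0$ and $\delta>0$, set
\begin{multline*}
E(u_0,\delta)=\{\End(u):\|u-u_0\|_\infty<\delta\}\\
\setminus\{\End(w): w\text{ not abnormal},\ \|w-u_0\|_\infty<2\delta\}.
\end{multline*}
Here $u$ and $w$ are bounded measurable controls.

Let $u$ be an essential abnormal, with $\varepsilon$ as in the definition. Choose a rational $\delta\le\varepsilon/3$. Then choose $u_0$, in a fixed countable dense subset of $C^0$, with $\|u-u_0\|_\infty<\delta$. By Lemma~\ref{lem:smooth}, $\End(u)\in E(u_0,\delta)$. So it suffices to work with a single pair $(u_0,\delta)$. We write $E=E(u_0,\delta)$ and $c=u_0(1)$.

\begin{lemma}\label{lem:prolong}
There is $\tau_0>0$ with the following property. Let $\|u-u_0\|_\infty<\delta$. Prolong $\gamma_u$, for a time $\tau\le\tau_0$, by a non-abnormal arc whose control stays within $\delta$ of $c$. Then the new endpoint does not belong to $E$.
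\end{lemma}

\begin{proof}
Extend $u_0$ to $[0,\infty)$ by the constant $c$. The control $\tilde u$ of the prolonged curve is within $\delta$ of $u_0$ on $[0,1+\tau]$. After linear reparametrization on $[0,1]$ it becomes $w=(1+\tau)\tilde u((1+\tau)\,\cdot)$, and
\[
\|w-u_0\|_\infty\le(1+\tau)\delta+\|(1+\tau)u_0((1+\tau)\,\cdot)-u_0\|_\infty .
\]
Since $u_0$ is uniformly continuous, the right-hand side is less than $2\delta$ for small $\tau$. Finally, $w$ is not abnormal, because its curve contains a non-abnormal arc.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}(1)}
Fix $y_0\in M$ where the step is at most $s$. Take $O,v,\kappa,t_0$ from Lemma~\ref{lem:arcs}, with $O$ relatively compact in its chart. Let $O'$ be a smaller concentric ball, and put $K=E\cap O'$. Choose $\tau\in(0,\tau_0]$ so small that the flow of any control within $\delta$ of $c$, for any time up to $\tau$, maps $O'$ into $O$ and is $2$-bi-Lipschitz on $O$.

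For small $t>0$, put $P=\Phi_{tv}$ and $L=\lfloor\tau/t\rfloor$. Each iterate $P^j$ with $j\le L$ is such a flow. We claim that
\begin{equation}\label{eq:sep}
\dist(P^jK,K)\ge\kappa t^s\qquad\text{for }1\le j\le L.
\end{equation}
Indeed, let $y\in K$ and write $y=\End(u)$ with $\|u-u_0\|_\infty<\delta$. Let $|z-P^j(y)|<\kappa t^s$. Follow $\gamma_u$, then $j-1$ arcs of duration $t$ with control $v(\cdot/t)$, and then the non-abnormal arc from $P^{j-1}(y)$ to $z$ given by Lemma~\ref{lem:arcs}(2). The added time is $jt\le\tau$. By Lemma~\ref{lem:prolong}, $z\notin E$. This proves \eqref{eq:sep}.

Applying $P^i$ to \eqref{eq:sep}, we see that the sets $K,PK,\dots,P^LK$ are at mutual distance at least $\kappa t^s/2$. Let $r=\kappa t^s/8$, and let $K_r$ be the open $r$-neighbourhood of $K$. The set $P^jK_r$ lies in the $2r$-neighbourhood of $P^jK$. So the $L+1$ sets $P^jK_r$ are pairwise disjoint. They lie in a fixed bounded set, and each has measure at least $2^{-n}|K_r|$. Consequently
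\[
|K_r|\le \frac{C}{L+1}\le C'r^{1/s}\qquad\text{for all small }r.
\]
Thus $K$ has upper Minkowski dimension at most $n-1/s$. In particular its closure has measure zero, so $K$ is nowhere dense. Countably many such sets $K$ cover $\Abn^{ess}(x)$. \qed

\subsection{Proof of Theorem~\ref{thm:A}(2)}
Let $\mathcal C$ be the set of continuous controls $u$ of corank one with $\|u-u_0\|_\infty<\delta$ and $\End(u)\in E$. It is a separable metric space for the uniform norm. It therefore suffices to show that each $\bar u\in\mathcal C$ has a neighbourhood $\mathcal N$ in $\mathcal C$ with $\mathcal H^{n-1}(\End(\mathcal N))=0$.

\smallskip
\emph{Step 1: the endpoints lie on a semiconcave graph.}
Choose coordinates $(q,z)\in\R^{n-1}\times\R$ near $\End(\bar u)=(\bar q,\bar z)$, and smooth controls $e_1,\dots,e_{n-1}$, such that the $q$-components of the vectors $\dd\End_{\bar u}(e_j)$ form a basis of $\R^{n-1}$. Take $v$ from Lemma~\ref{lem:arcs}, applied at $y_0=\End(\bar u)$.

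By the implicit function theorem, for $(u,t,q)$ near $(\bar u,0,\bar q)$ there is a unique small $\xi\in\R^{n-1}$ for which
\[
\Phi_{tv}\Big(\End\big(u+\textstyle\sum_j\xi_je_j\big)\Big)
\]
has first component $q$. Call its last component $\Gamma(u,t,q)$. We restrict the smooth function $\Gamma$ to a small product neighbourhood, on which its derivatives in $q$ up to order two are bounded. By Lemma~\ref{lem:arcs}(1) and Lemma~\ref{lem:prolong}, we may assume that on this neighbourhood
\begin{equation}\label{eq:notin}
(q,\Gamma(u,t,q))\notin E\qquad\text{whenever }t>0.
\end{equation}

Fix $t_1>0$ in the allowed range. Since $(\bar q,\bar z)\in E$, we have $\Gamma(\bar u,t_1,\bar q)\ne\bar z$. Changing the sign of $z$ if necessary, assume that $\Gamma(\bar u,t_1,\bar q)>\bar z$. Choose $\mathcal N$ so small that
\[
\Gamma(u,t_1,q')>z'\qquad\text{for all }u\in\mathcal N\text{ and }(q',z')\in\End(\mathcal N).
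\]
If $\Gamma(u,0,q')<z'$, then $\Gamma(u,t,q')=z'$ for some $t\in(0,t_1)$. This contradicts \eqref{eq:notin}, because $(q',z')\in E$. Hence $z'\le\Gamma(u,0,q')$ for all $u\in\mathcal N$. Equality holds when $\End(u)=(q',z')$, since then $\xi=0$. So $\End(\mathcal N)$ lies on the graph of the semiconcave function
\[
\psi(q)=\inf_{u\in\mathcal N}\Gamma(u,0,q).
\]

\emph{Step 2: the graph is tangent to $\Delta$ at these endpoints.}
Let $S$ be the set of points $q'$ at which $\psi$ is differentiable and $(q',\psi(q'))=\End(u)$ for some $u\in\mathcal N$. The function $\Gamma(u,0,\cdot)$ touches $\psi$ from above at $q'$, so the two graphs have the same tangent space there. This space is spanned by the vectors $\dd\End_u(e_j)$. Since $u$ has corank one, it is the whole image of $\dd\End_u$. In particular it contains $\Delta$.

\smallskip
\emph{Step 3: brackets.}
For a vector field $Y=(Y^q,Y^z)$, put
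\[
a_Y(q,z,\zeta)=Y^z(q,z)-\langle\zeta,Y^q(q,z)\rangle .
\]
Then $Y$ is tangent to the graph over $q$ if and only if $a_Y(q,\psi(q),\nabla\psi(q))=0$.

Suppose that $Y$ and $Z$ are tangent to the graph over almost every point of $S$. Apply Lemma~\ref{lem:osc} at a typical point of $S$. Let $\psi_0$ be the Taylor polynomial of $\psi$ there, and put $f=z-\psi_0(q)$. The lemma says that the restrictions of $Yf$ and $Zf$ to the hypersurface $\{f=0\}$ vanish at our point together with their differentials. Both $Y$ and $Z$ are tangent to this hypersurface at the point. Hence
\[
[Y,Z]f=Y(Zf)-Z(Yf)=0
\]
there, that is, $[Y,Z]$ is tangent as well.

By Step 2 and induction, all brackets of $X_1,\dots,X_m$ are tangent to the graph over almost every point of $S$. As $\Delta$ is bracket generating, $S$ has measure zero in $\R^{n-1}$. Since $\psi$ is locally Lipschitz and differentiable almost everywhere, $\mathcal H^{n-1}(\End(\mathcal N))=0$. \qed

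\subsection{Proof of Corollary~\ref{cor:A}}
Let $y\notin\Abn^{ess}(x)$. Property (1) is the definition of this condition. Property (2) follows, because $\End$ is open at non-abnormal controls.

A rigid curve is abnormal \cite{BH}, and so are its reparametrizations. It has a continuous control, and uniformly close continuous controls give $C^1$-close curves. So this control is an essential abnormal, which proves (3).

Finally, the image of $\dd\End_u$ contains $\Delta$. If $\Delta$ has corank one, or if $n=3$, all abnormal curves therefore have corank one, and Theorem~\ref{thm:A}(2) applies. \qed

\section{Traps}\label{sec:traps}

\subsection{The abnormal equations at the final time}
Let $\mathfrak a_k$ be the Lie algebra generated by the fields $\ad_{X_0}^jX_i$ with $0\le j\le k$ and $1\le i\le m$. Put $\mathfrak a_{-1}=0$. Then
\[
[X_0,\mathfrak a_k]\subseteq\mathfrak a_{k+1},\qquad\mathfrak i=\bigcup_k\mathfrak a_k .
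\]
For a general $L^2$ control, the identities $h_{X_i}\equiv0$ cannot be differentiated repeatedly. The next lemma is a substitute.

\begin{lemma}\label{lem:jet}
Let $u\in L^2$ and $k\ge0$. Suppose that $\lambda$ annihilates the image of $\dd\End_u$, and the values at $\gamma(T)$ of all the fields in $\mathfrak a_{k-1}$. Then $\lambda$ annihilates $(\ad^k_{X_0}X_i)(\gamma(T))$ for $i=1,\dots,m$.
\end{lemma}

\begin{proof}
Put $u_0\equiv1$ for this proof. Integrate \eqref{eq:adjoint} backwards from $T$, starting with $Y=X_i$, and iterate $2k+1$ times. This writes $h_{X_i}(T-\tau)$ as a sum over the words $I=(i_1,\dots,i_l)$ in the letters $0,\dots,m$ with $l\le2k$, plus a remainder. The term corresponding to $I$ is
\[
(-1)^l\,h_{Y_I}(T)\,\sigma_I(\tau),\qquad Y_I=\ad_{X_{i_l}}\cdots\ad_{X_{i_1}}X_i,
\]
where $\sigma_I(\tau)$ is the iterated integral of $u_{i_1},\dots,u_{i_l}$ over a simplex in $[T-\tau,T]^l$.

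Suppose that $I$ has $\alpha$ zeros and $\beta$ other letters. Then $Y_I\in\mathfrak a_\alpha$, and $\sigma_I(\tau)=O(\tau^{\alpha+\beta/2})$ by the Cauchy--Schwarz inequality. For the same reason the remainder is $O(\tau^{k+1/2})$. The words with $\alpha<k$ contribute nothing, by hypothesis. Each remaining word contributes $O(\tau^{k+1/2})$, except the word made of exactly $k$ zeros. Thus
\[
0=h_{X_i}(T-\tau)=\frac{(-\tau)^k}{k!}\,h_{\ad^k_{X_0}X_i}(T)+O(\tau^{k+1/2}).
\]
Divide by $\tau^k$ and let $\tau\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
We treat the two cases together, and write $F(p,y)$ for the objective:
\begin{align*}
&\text{in case (1),}&F(p,y)&=\varphi(y)+\langle p,y\rangle,& p&\in\R^N;\\
&\text{in case (2),}&F(p,y)&=J(p^{-1}y),& p&\in G.
\end{align*}
In case (1), $F(p,\cdot)$ is a Morse function on $M$ for almost every $p$ \cite[Ch.~1, \S7]{GP}. So in both cases it suffices to prove the following statement.
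\begin{quote}
$(*)$ For almost every $p$, each local maximum of $F(p,\End(\cdot))$ ends at a critical point of $F(p,\cdot)$ with negative semidefinite Hessian.
\end{quote}

The domain of $\End$ in $\mathcal U$ has a countable base of open sets $B$ with $\End(B)$ relatively compact. Every local maximum is a maximum over one of these sets. Fix $B$ and put
\[
V(p)=\sup_{u\in B}F(p,\End(u)).
\]
This function is locally semiconvex, and it is convex in case (1). Let $S$ be the set of $p$ for which the supremum is attained at some $u_p\in B$ violating the conclusion of $(*)$. We must show that $S$ has measure zero. After discarding a null set, we may assume that $V$ is differentiable at each point of $S$.

For $p\in S$, write $y_p=\End(u_p)$ and $\lambda_p=\dd_yF(p,y_p)$. Since $B$ is open, $\lambda_p$ annihilates the image of $\dd\End_{u_p}$. Since $F(\cdot,y_p)$ touches $V$ from below at $p$, we have
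\begin{equation}\label{eq:envelope}
\dd V(p)=\dd_pF(p,y_p).
\end{equation}
Consider the vector space
\[
\mathfrak n=\{Y\in\mathfrak i:\langle\lambda_p,Y(y_p)\rangle=0\text{ for almost every }p\in S\}.
\]

\emph{Step 1: $\mathfrak n$ is a Lie algebra.}
Let $Y,Z\in\mathfrak n$.

In case (1), extend $\varphi$ and the fields $X_i$ smoothly to $\R^N$, and put
\[
a_Y(p,y)=\langle\nabla\varphi(y)+p,Y(y)\rangle .
\]
By \eqref{eq:envelope}, $y_p=\nabla V(p)$. Hence $\langle\lambda_p,Y(y_p)\rangle=a_Y(p,\nabla V(p))$. Let $H\ge0$ be the Hessian of the Taylor polynomial of $V$ at $p$, and let $b_Y=\nabla_ya_Y(p,y_p)$. Lemma~\ref{lem:osc} gives, for almost every $p\in S$,
\begin{equation}\label{eq:H}
Y(y_p)+Hb_Y=0,
\end{equation}
and likewise for $Z$. Since $H$ is symmetric,
\[
a_{[Y,Z]}(p,y_p)=\langle b_Z,Y(y_p)\rangle-\langle b_Y,Z(y_p)\rangle=-\langle b_Z,Hb_Y\rangle+\langle b_Y,Hb_Z\rangle=0 .
\]

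In case (2), $F$ is invariant under simultaneous left translation of $p$ and $y$. Right-invariant fields generate left translations. So \eqref{eq:envelope} gives
\[
\langle\lambda_p,Y(y_p)\rangle=-(YV)(p)
\]
for every right-invariant $Y$. Apply Lemma~\ref{lem:osc} in charts. At almost every $p\in S$, the functions $YV_0$ and $ZV_0$ vanish together with their differentials. Therefore $[Y,Z]V(p)=[Y,Z]V_0(p)=0$.

In both cases $[Y,Z]\in\mathfrak n$.

\smallskip
\emph{Step 2: $\mathfrak n=\mathfrak i$.}
Suppose that $\mathfrak a_{k-1}\subseteq\mathfrak n$, which is trivial for $k=0$. The space $\mathfrak a_{k-1}$ has at most countable dimension. So, for almost every $p\in S$, the covector $\lambda_p$ annihilates all of it. By Lemma~\ref{lem:jet}, the generators of $\mathfrak a_k$ belong to $\mathfrak n$. By Step 1, $\mathfrak a_k\subseteq\mathfrak n$.

Hence $\mathfrak n=\mathfrak i$. By \eqref{eq:rank}, $\lambda_p=0$ for almost every $p\in S$. That is, $y_p$ is a critical point of $F(p,\cdot)$.

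\smallskip
\emph{Step 3: the Hessian.}
In case (1), equation \eqref{eq:H} now holds for all $Y\in\mathfrak i$, at almost every $p\in S$. The Hessian of $F(p,\cdot)|_M$ at the critical point $y_p$, evaluated on $Y(y_p)$, equals
\[
\langle b_Y,Y(y_p)\rangle=-\langle b_Y,Hb_Y\rangle\le0 .
\]
By \eqref{eq:rank}, every tangent vector at $y_p$ has the form $Y(y_p)$.

In case (2), we have $\dd V=0$ almost everywhere on $S$. By Lemma~\ref{lem:osc}, the Taylor polynomial $V_0$ is constant at almost every $p\in S$. Therefore, as $p'\to p$,
\[
J(p'^{-1}y_p)\le V(p')=J(p^{-1}y_p)+o(|p'-p|^2).
\]
Since $p'\mapsto p'^{-1}y_p$ is a diffeomorphism, the Hessian of $J$ at $p^{-1}y_p$ is negative semidefinite.

Thus $u_p$ satisfies the conclusion of $(*)$ for almost every $p\in S$. By the definition of $S$, this means that $S$ has measure zero. \qed

\section{Applications to compact groups}\label{sec:appl}

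\subsection{Proof of Corollary~\ref{cor:B}}
Equation \eqref{eq:schr} is a right-invariant system on $SU(N)$. If it is controllable, $\mathfrak i$ is a nonzero ideal of the simple Lie algebra $\mathfrak{su}(N)$, so \eqref{eq:rank} holds. The two objectives have the form $J(W^{-1}U(T))$, with
\[
J(U)=|\tr U|^2\qquad\text{and}\qquad J(U)=\tr(U\rho\,U^*O).
\]
By Theorem~\ref{thm:B}(2), it remains to check that a critical point of $J$ with negative semidefinite Hessian is a global maximum. This is well known, and we recall the argument. Both functions are unchanged when $U$ is multiplied by a phase, so we may work on $U(N)$.

Let $J(U)=|\tr U|^2$, and let $e^{i\theta_j}$ be the eigenvalues of $U$. As a function of $\theta_j$ alone, $J=|R_j+e^{i\theta_j}|^2$ with $R_j$ constant. The first- and second-order conditions force $R_j=r_je^{i\theta_j}$ with $r_j\ge0$. So $\tr U=(1+r_j)e^{i\theta_j}$ for every $j$. Hence all the eigenvalues coincide, and $J=N^2$.

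Let $J(U)=\tr(U\rho\,U^*O)$. At a critical point, $U\rho\,U^*$ commutes with $O$. Let $\rho_j$ and $o_j$ be their eigenvalues in a common eigenbasis. A rotation by the angle $\theta$ in the $(j,k)$-plane changes $J$ by $-(\rho_j-\rho_k)(o_j-o_k)\sin^2\theta$. The second-order condition therefore says that the two sequences are similarly ordered. By the rearrangement inequality, $J(U)$ is the largest critical value of $J$. \qed

\subsection{Proof of Theorem~\ref{thm:C}}
We identify right-invariant fields with elements of the Lie algebra $\g$, and we use a bi-invariant metric on $G$. Write $\gamma_{u+v}=\gamma_uR$. Then $R(0)=e$, and $R$ solves the right-invariant equation
\[
\dot R=\Big(\sum_iv_i(t)A_i(t)\Big)R,\qquad A_i(t)=\Ad_{\gamma_u(t)^{-1}}X_i .
\]
We must show that $R(T)$ takes all values in $G$ as $v$ ranges over the smooth controls with $\|v\|_\infty\le C/T$.

Let $\mathcal A\subset C^0([0,1],\g^m)$ be the set of the curves $A=(A_1,\dots,A_m)$ that arise on $[0,1]$ from all initial points and all controls bounded by $K$. It is compact, because trajectories depend continuously on the control in the weak-$*$ topology.

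\smallskip
\emph{Step 1: the values of each $A\in\mathcal A$ generate $\g$.}
Let $\mathfrak k$ be the subalgebra generated by these values, and let $\mathfrak k'=\Ad_{\gamma_u(1)}\mathfrak k$. Regard a covector $\lambda$ annihilating $\mathfrak k'$ as a right-invariant form. Then
\[
h_{X_i}(t)=\lambda(\Ad_{\gamma_u(1)}A_i(t))=0 .
\]
If $\mathfrak a_{k-1}\subseteq\mathfrak k'$, Lemma~\ref{lem:jet} applies to every such $\lambda$. It shows that the generators of $\mathfrak a_k$ lie in $\mathfrak k'$. By induction $\mathfrak i\subseteq\mathfrak k'$, so $\mathfrak k=\g$.

\smallskip
\emph{Step 2: a stably surjective product.}
Fix $A\in\mathcal A$. By Step 1 there are finitely many controls $e\in C_c^\infty((0,1),\R^m)$ such that the vectors
\[
\xi(e,A)=\int_0^1\sum_ie_iA_i\,\dd t
\]
generate $\g$. Every element of $G$ is a product of exponentials of real multiples of these vectors. By Sard's theorem, one such product is a submersion, as a function of the multiples, at some point. Multiplying it by other products, we see that every element of $G$ is the image of a regular point of some product. By compactness finitely many products suffice, and we concatenate them.

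This gives controls $e^1,\dots,e^L$, with repetitions, a closed cube $D\subset\R^L$, and a map
\[
\omega(\sigma)=\exp\big(\sigma_L\xi(e^L,A)\big)\cdots\exp\big(\sigma_1\xi(e^1,A)\big),\qquad\sigma\in D,
\]
such that every element of $G$ is the image of a regular interior point of $D$. By degree theory and compactness, there is $\eta>0$ such that every continuous map $D\to G$ within distance $\eta$ of $\omega$ is onto. Choose a neighbourhood $\mathcal V$ of $A$ in $\mathcal A$ such that
\[
\sum_{l=1}^L\ \max_{\sigma\in D}|\sigma_l|\ \sup_{A'\in\mathcal V}|\xi(e^l,A')-\xi(e^l,A)|<\eta/2 .
\]

\emph{Step 3: recurrence.}
Cover $\mathcal A$ by finitely many such neighbourhoods, say $Q$ of them. Given $u$, the restrictions of $(A_1,\dots,A_m)$ to the intervals $[j,j+1]\subseteq[0,T]$ are, after translation, elements of $\mathcal A$. At least $\lfloor T\rfloor/Q$ of them lie in a single $\mathcal V$. Let $L,D,\omega,\eta$ and $e^l$ be the data attached to this $\mathcal V$.

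Select $L\nu$ of these intervals, where $\nu$ is an integer comparable to $T$. Divide them, in chronological order, into $L$ groups of $\nu$ intervals. For $\sigma\in D$, let $v_\sigma$ be the translate of $(\sigma_l/\nu)e^l$ on each interval of the $l$-th group, and zero elsewhere. Then $v_\sigma$ is smooth and $\|v_\sigma\|_\infty\le C/T$.

An interval of the $l$-th group multiplies $R$ on the left by an element within $O(\nu^{-2})$ of $\exp\big((\sigma_l/\nu)\xi(e^l,A')\big)$, for some $A'\in\mathcal V$. The metric is bi-invariant and $\exp$ is $1$-Lipschitz, so the errors add up. Hence $R(T)$ is within $\eta/2+O(1/\nu)$ of $\omega(\sigma)$, uniformly in $\sigma$. For large $T$, the continuous map $\sigma\mapsto R(T)$ is therefore onto. \qed

\section{Open problems}\label{sec:open}

We do not know whether the exponent $n-1/s$ in Theorem~\ref{thm:A} is optimal. Is $\mathcal H^{n-1}(\Abn^{ess}(x))=0$ in every corank, at least in Carnot groups?

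Does Theorem~\ref{thm:A} remain true for smooth curves with the $C^\infty$ topology? The prolongation in Lemma~\ref{lem:prolong} is small only in $C^1$.

Do the exceptional targets in Corollary~\ref{cor:B} have positive Hausdorff codimension? For a generic quantum system and large $T$, are there any exceptional targets at all?

\end{document}
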